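\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\ddc}{{dd^c}}
\newcommand{\dbar}{{\overline\partial}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Vc}{\mathscr{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{Distribution of leaves for foliations of large degree in $\P^n$}
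\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider holomorphic foliations by curves of large degree $d$ in a projective space of any dimension. We show that, outside a set of foliations of very small volume, every directed positive $\ddc$-closed current is spread over the whole space: the mass it gives to a set is bounded above and below by fixed powers of the volume of this set. The estimate is uniform in $d$ and holds at all scales down to $d^{-1/2+o(1)}$. It applies to the Nevanlinna averages of every leaf. As $d\to\infty$, the limits of these currents are strictly positive and equivalent to the volume. The proof rests on the fact that a positive $\ddc$-closed current cannot concentrate on a sparse random set. Foliations on arbitrary projective manifolds are also treated.
\end{abstract}

\medskip
\noindent
{\bf Classification AMS 2020:} 37F75, 32U40, 32A60.

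\section{Introduction}

A holomorphic foliation by curves of degree $d\geq2$ in $\P^n$, $n\geq 2$, is given by a section $V$ of $T_{\P^n}\otimes\mathcal O(d-1)$, up to a constant factor. These foliations thus form a Zariski dense open set in a projective space. We endow it with the Fubini-Study volume of total mass $1$ associated with the $L^2$ norm of sections.

Put $\ddc:={i\over\pi}\partial\dbar$. A positive current $T$ of bi-dimension $(1,1)$ is {\it directed by $V$} if $T\wedge\theta=0$ for every local holomorphic $1$-form $\theta$ vanishing on $V$. If moreover $\ddc T=0$, we call it a {\it harmonic current} of the foliation. When the singularities are isolated, non-zero harmonic currents exist by Berndtsson-Sibony \cite{BS}. If $\omega$ is the K\"ahler form of the ambient manifold, $\sigma_T:=T\wedge\omega$ is the trace measure of $T$, and its total mass is the mass of $T$.

Harmonic currents describe where the leaves spend their time. Let $\phi^w:\D\to L_w$ be a universal covering map of the leaf through $w$, with $\phi^w(0)=w$. For $0<r<1$, the {\it Nevanlinna current} $\tau^w_r$ is the multiple of mass $1$ of $(\phi^w)_*[\log^+(r/|\xi|)]$, where $\xi$ is the coordinate in $\D$. Its cluster values as $r\to1$ are harmonic currents, see Forn\ae ss-Sibony \cite{FS1} and \cite[Section 2]{DS1}.

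In dimension $2$, when the singularities are hyperbolic, a lot is known. If there is no invariant algebraic curve, the harmonic current of mass $1$ is unique \cite{FS2}, see \cite{DNS} for K\"ahler surfaces. If the line at infinity is the only invariant curve, Dinh and Sibony \cite{DS1} proved that the averages of all leaves converge to this line, although the transcendental leaves are typically dense. So the density of a leaf says little about its distribution. Nor does uniqueness say where the current lies: Alvarez and Deroin \cite{AD} found an open set of foliations in $\P^2$ without any dense leaf.

The distribution of the leaves of a generic foliation in higher dimension is a basic question of the theory, see \cite{DS2}. The above uniqueness theorems use intersection theory on surfaces and have no direct analogue there. Loray and Rebelo \cite{LR} constructed open sets of foliations in $\P^n$ with dense leaves, and Lequen \cite{Lequen} obtained unique ergodicity for a class of foliations in $\P^3$ with an invariant plane. Our main result concerns all dimensions and the overwhelming majority of foliations of large degree.

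\begin{theorem}\label{th_Pn}
For each $n\geq2$, there are constants $C,q\geq1$ and sets $\Gc_d$ of foliations of degree $d$ in $\P^n$ with the following properties. The volume of the complement of $\Gc_d$ tends to $0$ faster than any power of $1/d$. Given $\epsilon>0$, if $d$ is large enough and $\Fc\in\Gc_d$, then every harmonic current $T$ of mass $1$ of $\Fc$ satisfies
$$C^{-1}\vol(E)^{q}\leq\sigma_T(E)\leq C\,\vol(E)^{1/q}$$
for every set $E\subset\P^n$ which is a union of balls of radius $\epsilon$. In particular, this holds for all cluster values of $\tau_r^w$ as $r\to1$, for every leaf $L_w$ of $\Fc$.
\end{theorem}

The constants depend neither on $d$ nor on $\epsilon$. So every leaf spends a definite proportion of its time in each ball, and no leaf spends much time in a set of small volume. This is the opposite of the behavior discovered in \cite{DS1}.

The two restrictions in the statement cannot be removed. First, by compactness, all harmonic currents of a foliation close to those of \cite{DS1} are close to a line. So for $n=2$ and $\epsilon$ small, the estimate fails on a non-empty open set of foliations in each degree. Second, it cannot hold for all Borel sets $E$: Deroin, Dupont and Kleptsyn \cite{DDK} showed that the harmonic current of a generic foliation in $\P^2$ is singular with respect to the volume.

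\medskip

We will deduce Theorem \ref{th_Pn} from a statement valid on any projective manifold and at small scales. Let $X$ be a connected projective manifold of dimension $n\geq2$, and let $L$ be a Hermitian holomorphic line bundle whose curvature form $\omega$ is K\"ahler. Define
$$\Vc_d:=H^0(X,T_X\otimes L^d)\qquad\text{and}\qquad \rho_d:=d^{-1/2}e^{(\log\log d)^2}.$$
As above, $\P(\Vc_d)$ carries the Fubini-Study volume of mass $1$ given by the $L^2$ norm.

\begin{theorem}\label{th_main}
There are constants $\kappa>0$, $C,q\geq1$ and, for $d$ large, sets $\Gc_d\subset\P(\Vc_d)$ of volume at least $1-e^{-(\log d)^2/2}$ such that the following holds.
\begin{enumerate}
\item Let $\epsilon>0$ and let $d$ be large enough in terms of $\epsilon$. Let $T\neq0$ be a harmonic current of some $[V]\in\Gc_d$ and $B$ a ball of radius $r$, with $\rho_d\leq r\leq2\,\diam X$. Then $\sigma_T(B)>0$, and for every union $E\subset B$ of balls of radius $\epsilon r$,
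\begin{equation}\label{eq_Ainfty}
C^{-1}\Big({\vol(E)\over\vol(B)}\Big)^{q}\leq{\sigma_T(E)\over\sigma_T(B)}\leq C\Big({\vol(E)\over\vol(B)}\Big)^{1/q}.
\end{equation}
\item Let $T_d$ be a harmonic current of mass $1$ of some $[V_d]\in\Gc_d$, and let $S$ be a cluster value of $(T_d)$ as $d\to\infty$. Then $\sigma_S$ is equivalent to the volume measure, and
$$S\wedge{i\over2}\alpha\wedge\overline\alpha\geq\kappa|\alpha|^2\sigma_S$$
for every continuous $(1,0)$-form $\alpha$ on $X$.
\end{enumerate}
\end{theorem}

The last inequality says that the leaves are spread in direction as well as in position. Note that $d^{-1/2}$ is the distance over which the direction of a typical section of $\Vc_d$ changes. Applying (1) repeatedly with $\epsilon=1/2$, we get $\sigma_T(B)\geq c\,r^N\sigma_T(X)$ for all balls of radius $r\geq\rho_d$, with $c,N>0$ independent of $d$.

These theorems fall short of a full answer to the question above. We do not prove that the harmonic current is unique when $n\geq3$, nor that $S$ is proportional to $\omega^{n-1}$. On the other hand, they apply to all harmonic currents at once, and no assumption on the Lyapunov exponents is made. Compare with \cite{BZ}, where equidistribution is obtained for random walks by diffeomorphisms under expansion hypotheses, near the conservative regime.

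Here is the idea of the proof. Cover $X$ by cells of size $d^{-1/2}$ and choose $V$ at random. In a typical cell, no leaf is close to a hyperplane, and a Caccioppoli inequality shows that every harmonic current has a definite mass in every direction. However, a fixed small proportion of the cells is bad. This is the main difficulty. The current is selected after $V$, it need not be absolutely continuous, and a small bound on the volume of the bad cells does not prevent it from living on them. We show that the bad cells form a hierarchy of well-separated islands, and that no positive $\ddc$-closed current can put much mass on such a set. Hence, at large scales, $\sigma_T$ solves a uniformly elliptic equation, to which classical estimates apply.

Several ingredients are borrowed. The study of sections of $L^d$ at the scale $d^{-1/2}$ goes back to Donaldson \cite{Donaldson}, and to Shiffman and Zelditch \cite{SZ} in the random setting. The decomposition into islands is due to G\'acs \cite{Gacs}; we use the form given by Durand, Romashchenko and Shen \cite{DRS}. The mass of an island is bounded by Skoda's monotonicity inequality \cite{Skoda}. The elliptic estimates are due to Bauman \cite{Bauman} and Fabes-Stroock \cite{FaS}.

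Section \ref{section_currents} contains two results on positive $\ddc$-closed currents which do not involve foliations. In Section \ref{section_cell}, we study harmonic currents in one cell. Section \ref{section_random} estimates the probability that many cells are bad. The theorems are proved in Section \ref{section_proof}.

\section{Positive $\ddc$-closed currents on a projective manifold}\label{section_currents}

All currents below have bi-dimension $(1,1)$ and all balls are open. Denote by $\beta:={i\over2}\sum dz_j\wedge d\overline z_j$ the Euclidean form and by $\B_R$ the ball of center $0$ and radius $R$ in $\C^n$. For a $(1,0)$-form $\alpha$, we write
$$\langle\alpha\rangle:={i\over2}\alpha\wedge\overline\alpha,$$
so that $\sum\langle dz_j\rangle=\beta$. The letter $c$ stands for positive constants depending only on $X$ and the Hermitian bundle $L$. Any further dependence is indicated.

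We first fix charts. Start from a finite atlas and make affine changes of coordinates. We obtain $r_0>0$ and, for each $a\in X$, a chart $\zeta=\zeta_a$ centered at $a$ with image $\B_{r_0}$, such that $\omega=\beta$ at $a$. The changes of charts have uniformly bounded second derivatives. Reducing $r_0$, we can assume that $\beta/2\leq\omega\leq2\beta$ on each chart, and that the distance of $X$ and the Euclidean distance differ there by a factor at most $2$. We also choose a holomorphic frame $e_a$ of $L$ on the chart with $\big|\log|e_a|\big|\leq c|\zeta|^2$.

Let $\omega_d$ be the form $\omega$ multiplied by $d$. Denote by $\dist_d=\sqrt d\,\dist$ and $B_d(a,R)$ the associated distance and balls. The {\it rescaled chart} at $a$ is $z:=\sqrt d\,\zeta_a$. With $U_a(R):=\{|z|<R\}$, we have
$$B_d(a,R/2)\subset U_a(R)\subset B_d(a,2R)\qquad\text{for}\quad R\leq r_0\sqrt d.$$

Fix a smooth function $\chi:\R_+\to[0,1]$, equal to $1$ on $[0,1/2]$ and with support in $[0,1)$. For $0\leq s\leq R/2$ and $R\leq r_0\sqrt d$, define
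$$g_{a,s,R}:=\chi\Big({|z|\over R}\Big)\log{s^2+|z|^2\over R^2}$$
in the rescaled chart at $a$, and extend it by $0$. This function is p.s.h.\ on $U_a(R/2)$. Its second derivatives are $O(R^{-2})$ elsewhere. Hence
\begin{equation}\label{eq_g}
\ddc g_{a,s,R}\geq-c_0R^{-2}\omega_d
\end{equation}
for some constant $c_0$. The following is Skoda's inequality in the form that we need.

\begin{lemma}\label{lemma_Skoda}
There is a constant $c_1$ such that every positive $\ddc$-closed current $T$ on $X$ satisfies
$$\sigma_T(B_d(a,s))\leq c_1(s/R)^2\sigma_T(B_d(a,R))\qquad\text{for}\quad 0<s\leq R\leq r_0\sqrt d.$$
\end{lemma}
\proof
We can assume that $s\leq R/8$. The function $g:=g_{a,2s,R/2}$ is smooth and supported in $B_d(a,R)$. On $U_a(2s)$, which contains $B_d(a,s)$, we have $\ddc g\geq c^{-1}s^{-2}\omega_d$. It remains to use \eqref{eq_g} and the identity $\int T\wedge\ddc g=0$.
\endproof

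Let $\Nc_d$ be a maximal subset of $X$ whose points are at mutual $\dist_d$-distance at least $1/2$. The sets $U_a(1)$, with $a\in\Nc_d$, cover $X$. We call them {\it cells}. Comparing volumes, we find a constant $c_2\geq1$ such that $\#\Nc_d\leq c_2d^n$ and such that a closed $\dist_d$-ball of radius $R\geq1$ contains at most $c_2R^{2n}$ points of $\Nc_d$. A set is {\it $A$-separated} if its points are at mutual $\dist_d$-distance at least $A$.

Given $A\geq4$, define two sequences of scales by
$$s_1:=A,\qquad R_k:=Aks_k,\qquad s_{k+1}:=10R_k.$$
So $R_k=A^2(10A)^{k-1}k!$.

\begin{definition}\rm
Let $\Bc\subset\Nc_d$ and put $\Bc_0:=\Bc$. Let $\Bc_k$ be the set of points $a\in\Bc_{k-1}$ for which there is $b\in\Bc_{k-1}$ with $s_k<\dist_d(a,b)\leq R_k$. We say that $\Bc$ is {\it $(A,K)$-sparse} if $\Bc_K$ is empty.
\end{definition}

For $Y\subset X$, denote by $Y^+$ the set of points at $\dist_d$-distance less than $R_K$ from $Y$.

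\begin{proposition}\label{prop_sparse}
Assume that $\Bc$ is $(A,K)$-sparse and that $R_K\leq r_0\sqrt d$. Then, for every positive $\ddc$-closed current $T$ on $X$ and every Borel set $Y$,
$$\sigma_T\Big(Y\cap\bigcup_{a\in\Bc}U_a(1)\Big)\leq32c_1A^{-2}\sigma_T(Y^+).$$
\end{proposition}
\proof
The set $\Bc$ is the union of the sets $\Bc_{k-1}\setminus\Bc_k$ for $1\leq k\leq K$. Fix $k$ and choose a maximal subset $I$ of $\Bc_{k-1}\setminus\Bc_k$ whose points are at mutual distance larger than $s_k$. By definition of $\Bc_k$, these distances are in fact larger than $R_k$. So the balls $B_d(a,R_k/2)$, with $a\in I$, are disjoint. By maximality, the smaller balls $B_d(a,2s_k)$ cover the cells centered in $\Bc_{k-1}\setminus\Bc_k$. Lemma \ref{lemma_Skoda} gives
$$\sigma_T(B_d(a,2s_k))\leq16c_1(Ak)^{-2}\sigma_T(B_d(a,R_k/2)).$$
If the first ball meets $Y$, the second one is contained in $Y^+$. We sum over such $a\in I$, then over $k$, and use $\sum k^{-2}<2$.
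\endproof

The next proposition shows that random sets of small density are sparse. The argument is the one of \cite{DRS,Gacs}.

\begin{proposition}\label{prop_Gacs}
For each $A\geq4$, there is $p=p(A)\in(0,1)$, independent of $d$ and $K$, with the following property. Let $\Bc$ be a random subset of $\Nc_d$ such that $\Prob(I\subset\Bc)\leq p^{\#I}$ for every $A$-separated set $I\subset\Nc_d$. Then
$$\Prob\big(\Bc\text{ is not $(A,K)$-sparse}\big)\leq c_2d^ne^{-2^K}.$$
\end{proposition}
\proof
We define deterministic families $\Cc_k(a)$ of subsets of $\Nc_d$. The family $\Cc_0(a)$ has the single element $\{a\}$. The family $\Cc_k(a)$ consists of the sets $I\cup I'$ with $I\in\Cc_{k-1}(a)$, $I'\in\Cc_{k-1}(b)$ and $s_k<\dist_d(a,b)\leq R_k$. By induction, if $a\in\Bc_k$, then $\Bc$ contains an element of $\Cc_k(a)$.

The elements of $\Cc_k(a)$ lie within distance $R_1+\cdots+R_k\leq2R_k$ of $a$. So the distance between the above sets $I$ and $I'$ is larger than $s_1=A$ when $k=1$, and larger than $s_k-4R_{k-1}\geq A$ when $k\geq2$. It follows that each element of $\Cc_k(a)$ is an $A$-separated set of $2^k$ points.

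The numbers $N_k:=\max_a\#\Cc_k(a)$ satisfy $N_0=1$ and $N_k\leq c_2R_k^{2n}N_{k-1}^2$. Therefore,
$$N_k\leq\Lambda^{2^k},\qquad\text{where}\quad\Lambda:=\prod_{j\geq1}\big(c_2R_j^{2n}\big)^{2^{-j}}<\infty.$$
The probability that $\Bc_K\neq\varnothing$ is thus at most $c_2d^n(\Lambda p)^{2^K}$. We take $p:=1/(e\Lambda)$.
\endproof

In the rest of this section, we study the currents which will appear as limits. We work either on $(X,\omega)$ or on $(\C^n,\beta)$. In the latter case, $\sigma_S:=S\wedge\beta$.

\begin{definition}\rm
A positive current $S$ is {\it $\kappa$-elliptic} if $S\wedge\langle\alpha\rangle\geq\kappa|\alpha|^2\sigma_S$ for every continuous $(1,0)$-form $\alpha$.
\end{definition}

We need the following result of Fabes and Stroock \cite[Lemma 2.0 and Theorem 2.1]{FaS}, see also \cite{Bauman}. Let $(b_{jk})$ be a smooth field of real symmetric matrices on an open set $\Omega\subset\R^m$, with eigenvalues in $[\lambda,1/\lambda]$. Let $u\geq0$ be a smooth solution of $\sum\partial_j\partial_k(b_{jk}u)=0$. Then, for each ball $B$ with $8B\subset\Omega$,
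\begin{equation}\label{eq_FS}
\int_{2B}u\leq C_0\int_Bu\qquad\text{and}\qquad
\Big({1\over|B|}\int_Bu^{m\over m-1}\Big)^{m-1\over m}\leq{C_0\over|B|}\int_Bu,
\end{equation}
where $|\cdot|$ is the Lebesgue measure and $C_0$ depends only on $m$ and $\lambda$.

\begin{proposition}\label{prop_elliptic}
For each $\kappa>0$, there are constants $C,q\geq1$ with the following property. Let $S$ be a non-zero $\kappa$-elliptic $\ddc$-closed current on $X$ or on $\C^n$. Then $\sigma_S$ is equivalent to the volume measure, and \eqref{eq_Ainfty} holds for $S$, for every ball $B$ and every Borel set $E\subset B$.
\end{proposition}
\proof
We work in a chart and put $\sigma:=S\wedge\beta$. This measure is comparable to $\sigma_S$, and $S$ is $\kappa/4$-elliptic with respect to $\beta$. Let $S_t$ be the sum of $t\beta^{n-1}$ and of the convolution of $S$ with a smooth probability density supported in $\B_t$. This form is $\ddc$-closed and $\kappa/4$-elliptic. Its trace has a smooth density $u>0$. Write its coefficients as $a_{jk}u$. The Hermitian matrix $(a_{jk})$ has trace $1$ and eigenvalues at least $\kappa/4$. The equation $\ddc S_t=0$ becomes
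$$\sum{\partial^2(a_{jk}u)\over\partial z_j\partial\overline z_k}=0.$$
So \eqref{eq_FS} applies with $m=2n$. Letting $t\to0$, we see that $\sigma$ has a density satisfying \eqref{eq_FS}. In particular, $\sigma$ is doubling. Since the manifold is connected, $\sigma$ gives positive mass to every ball.

We now use the standard argument of \cite{CF}. Consider cubes which are small enough for \eqref{eq_FS} to apply; on $\C^n$ this is no restriction. By H\"older's inequality and the doubling property,
\begin{equation}\label{eq_upper}
\sigma(E)/\sigma(Q)\leq c(\kappa)\big(|E|/|Q|\big)^{1/2n}\qquad\text{for}\quad E\subset Q.
\end{equation}
Applied to complements, this gives $\tau=\tau(\kappa)\in(0,1)$ such that $|E\cap Q|>\tau|Q|$ implies $\sigma(E\cap Q)\geq\sigma(Q)/2$.

Let $E\subset Q$ with $0<|E|\leq\tau|Q|$. Consider the maximal dyadic subcubes of $Q$ in which $E$ has density larger than $\tau$, and let $E'$ be the union of their parents. The set $E'$ contains almost all of $E$, and $E$ has density at most $\tau$ in each parent. So $|E'|\geq|E|/\tau$. By the choice of $\tau$ and the doubling property, $\sigma(E')\leq c(\kappa)\sigma(E)$. After at most $\log(|Q|/|E|)/\log(1/\tau)$ such steps, we reach a set of density larger than $\tau$ in $Q$. Hence
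\begin{equation}\label{eq_lower}
\sigma(E)/\sigma(Q)\geq c(\kappa)^{-1}\big(|E|/|Q|\big)^q
\end{equation}
for some $q=q(\kappa)\geq2n$.

Each small ball lies in a cube of comparable size and comparable mass. So \eqref{eq_upper} and \eqref{eq_lower} give the result on $\C^n$, and on $X$ for balls of radius less than a constant. For the other balls, cover $X$ by a fixed finite family of small cubes. By the doubling property and connectedness, all these cubes and balls have mass comparable to $\sigma_S(X)$. We then apply \eqref{eq_upper} in every cube, and \eqref{eq_lower} in a cube containing a definite proportion of $E$.
\endproof

\section{Directed currents in a cell}\label{section_cell}

This section is local. Let $v=\sum v_j\,\partial/\partial z_j$ be a holomorphic vector field on $\B_4$. For a holomorphic function $g$, denote by $vg$ its derivative along $v$ and by $v^kg$ the iterated derivatives. Let $M\geq1$ and $\delta,\eta,\gamma\in(0,1)$ be parameters.

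\begin{definition}\label{def_good}\rm
The vector field $v$ is {\it good} if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] $|v|\leq M$ on $\B_4$.
\item[(G2)] $|v(x)|+|Dv(x)\xi|\geq\delta$ for every $x\in\B_1$ and every unit vector $\xi$.
\item[(G3)] $\sum_{k=1}^{2n}|v^k\ell(x)|^2\geq\gamma^2$ for every $x\in\B_2$ with $|v(x)|>\eta$ and every linear form $\ell$ of norm $1$.
\end{itemize}
\end{definition}

A good vector field may have zeros. Condition (G2) says that they are non-degenerate. Condition (G3) says that, away from them, no leaf has a high order of contact with a hyperplane.

Let $T$ be a positive $\ddc$-closed current on $\B_4$ and put $\sigma:=T\wedge\beta$. We start with a Caccioppoli inequality.

\begin{lemma}\label{lemma_Cacc}
If $g$ is holomorphic on $\B_4$ and $0<s<t<4$, then
$$\int_{\B_s}T\wedge\langle dg\rangle\leq c(s,t)\int_{\B_t}|g|^2d\sigma.$$
\end{lemma}
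\proof
Let $\psi$ be a smooth real function with compact support in $\B_t$, equal to $1$ on $\B_s$. By the Cauchy-Schwarz inequality,
$$i\partial\dbar(\psi^2|g|^2)=2\psi^2\langle dg\rangle+4\,{\rm Re}\big(i\psi\overline g\,dg\wedge\dbar\psi\big)+|g|^2i\partial\dbar(\psi^2)
\geq\psi^2\langle dg\rangle-c(s,t)|g|^2\beta$$
on $\B_t$. The current $T$ vanishes on the left hand side, and the lemma follows.
\endproof

\begin{proposition}\label{prop_cell}
Assume that $v$ is good and that $T$ is directed by $v$. Then, for every linear form $\ell$ of norm $1$,
$$\sigma(\B_1)\leq c_3(\eta/\delta)^2\sigma(\B_3)+C_1\int_{\B_3}T\wedge\langle d\ell\rangle,$$
where $c_3$ depends only on $n$, and $C_1$ only on $n,M,\delta,\gamma$.
\end{proposition}
\proof
By (G2), we have $|v|^2\beta+\sum_j\langle dv_j\rangle\geq{1\over2}\delta^2\beta$ on $\B_1$. Lemma \ref{lemma_Cacc}, applied to the functions $v_j$, gives
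$$\delta^2\sigma(\B_1)\leq c_3\int_{\B_2}|v|^2d\sigma.$$
We split this integral according to whether $|v|\leq\eta$ or not. By (G1) and (G3),
\begin{equation}\label{eq_split}
\delta^2\sigma(\B_1)\leq c_3\eta^2\sigma(\B_2)+c_3M^2\gamma^{-2}\sum_{k=1}^{2n}\int_{\B_2}|v^k\ell|^2d\sigma.
\end{equation}

It remains to bound the last sum. For $g$ holomorphic, the form $|v|^2dg-(vg)\sum\overline v_jdz_j$ is a combination of the forms $v_jdz_k-v_kdz_j$, which annihilate $T$. Therefore, where $v\neq0$, the matrix of coefficients of $T$ with respect to $\sigma$ is $(v_j\overline v_k/|v|^2)$. Since $vg$ vanishes where $v$ does, we have on all of $\B_4$
$$|vg|^2\sigma=|v|^2\,T\wedge\langle dg\rangle\leq M^2\,T\wedge\langle dg\rangle.$$
Put $t_k:=3-(k-1)/(2n)$ and $I_k:=\int_{\B_{t_k}}|v^k\ell|^2d\sigma$ for $1\leq k\leq2n$. The last inequality with $g=\ell$ gives
$$I_1\leq M^2\int_{\B_3}T\wedge\langle d\ell\rangle.$$
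With $g=v^k\ell$, and using Lemma \ref{lemma_Cacc}, it gives $I_{k+1}\leq cM^2I_k$. Since $t_k>2$, the proposition follows from \eqref{eq_split}.
\endproof

\section{Random vector fields}\label{section_random}

Endow $T_X$ with the metric $\omega_d$ and $\Vc_d$ with the norm $\|V\|^2:=\int_X|V|^2\omega_d^n/n!$. Let $V=\sum\xi_jV_j$, where $(V_j)$ is an orthonormal basis of $\Vc_d$ and the $\xi_j$ are independent standard complex Gaussian variables. The law of $[V]$ is the Fubini-Study volume of $\P(\Vc_d)$. Throughout the section, $d$ is large.

In the rescaled chart at $a$, write $V=v_a\otimes e_a^d$. On $\B_5$, the ratio $|V|/|v_a|$ is bounded above and below by positive constants independent of $a$ and $d$. We say that $a\in\Nc_d$ is {\it bad} if $v_a$ is not good in the sense of Definition \ref{def_good}. The aim of this section is the following estimate.

\begin{proposition}\label{prop_bad}
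There is a constant $A_0\geq20$ with the following property. Given $p,\vartheta\in(0,1)$, one can choose $M,\delta,\gamma$ and $\eta:=\vartheta\delta$, independent of $d$, so that for every $A_0$-separated set $\{a_1,\ldots,a_N\}\subset\Nc_d$,
$$\Prob(a_1,\ldots,a_N\text{ are bad})\leq p^N.$$
\end{proposition}

Events in different cells are not independent. The next lemma is a substitute for independence. Let $J_xv\in\C^m$ be the collection of the Taylor coefficients of order less than $2n$ of a vector field $v$ at $x$. Here $m$ depends only on $n$.

\begin{lemma}\label{lemma_jets}
There are constants $A_0\geq20$ and $c_4$ such that, if $a_1,\ldots,a_N$ are $A_0$-separated and $x_1,\ldots,x_N\in\B_2$, then the random vector $J(V):=(J_{x_i}v_{a_i})_{1\leq i\leq N}$ has a density bounded by $c_4^N$ in $\C^{mN}$.
\end{lemma}
\proof
It is enough to show that the linear map $J:\Vc_d\to\C^{mN}$ has a right inverse of norm at most $c$. Indeed, the covariance matrix $JJ^*$ is then at least $c^{-2}$ times the identity.

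Choose a constant $R\geq1$ with $3nc_0R^{-2}\leq1$ and put $A_0:=4R+20$. Let $y_i\in X$ be the point of coordinate $x_i$ in the rescaled chart at $a_i$. The functions $g_{y_i,0,R}$ have disjoint supports. So, by \eqref{eq_g}, the function $\psi:=3n\sum_ig_{y_i,0,R}$ satisfies $\psi\leq0$ and $\ddc\psi\geq-\omega_d$.

Given jets $\pi_1,\ldots,\pi_N\in\C^m$, let $P_i$ be the polynomial vector field of degree less than $2n$ with $J_{x_i}P_i=\pi_i$. Define a smooth section of $T_X\otimes L^d$ by
$$u:=\sum_i\chi(|z-x_i|)\,P_i\otimes e_{a_i}^d,$$
the $i$-th term being written in the rescaled chart at $a_i$. The terms have disjoint supports. Moreover, $\psi\geq-c$ on the support of $\dbar u$. Hence
$$\|u\|^2+\int_X|\dbar u|^2e^{-\psi}\omega_d^n/n!\leq c\sum|\pi_i|^2.$$

We use the $L^2$ estimate of \cite{Demailly}. It says that if a manifold admits a complete K\"ahler metric, and if a Hermitian holomorphic vector bundle on it has Nakano curvature at least $\omega'\otimes{\rm Id}$ for some K\"ahler form $\omega'$, then each $\dbar$-closed $L^2$ form $f$ of bi-degree $(n,1)$ with values in this bundle equals $\dbar u'$ with $\|u'\|\leq\|f\|$. We apply it on $X\setminus\{y_1,\ldots,y_N\}$, which admits a complete K\"ahler metric, to the bundle $K_X^{-1}\otimes T_X\otimes L^d$ with the weight $e^{-\psi}$. Its curvature is at least $(2\pi\omega_d-\pi\omega_d-c\,\omega)\otimes{\rm Id}$, hence at least $\omega_d\otimes{\rm Id}$ for $d$ large. We obtain a section $u'$ with
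$$\dbar u'=\dbar u\qquad\text{and}\qquad\int_X|u'|^2e^{-\psi}\omega_d^n/n!\leq c\sum|\pi_i|^2.$$
Near $y_i$, this section is holomorphic and $e^{-\psi}$ is comparable to $|z-x_i|^{-6n}$. So $u'$ vanishes there to order at least $2n$. The section $u-u'$ belongs to $\Vc_d$, has the prescribed jets, and satisfies $\|u-u'\|^2\leq c\sum|\pi_i|^2$.
\endproof

\noindent
{\bf Proof of Proposition \ref{prop_bad}.}
We say that a point is of type 1 if (G1) fails. For $j=2,3$, it is of type $j$ if (G1) holds and (G$j$) fails. Put $p':=(p/3)^3$. We will choose the parameters so that, for every $N$ and each type, $N$ given $A_0$-separated points are all of this type with probability at most $(p')^N$. This suffices. Indeed, there are $3^N$ ways to assign types to the points, and in each of them some type occurs at least $N/3$ times. The total probability is then at most $3^N(p')^{N/3}=p^N$.

\medskip
\noindent
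{\it Type 1.} The sets $U_{a_i}(5)$ are disjoint. So the Hermitian form
$$Q(V):=\sum_i\int_{U_{a_i}(5)}|V|^2\omega_d^n/n!$$
has eigenvalues $\lambda_j$ in $[0,1]$. The mean value inequality in the rescaled charts gives $|V(y)|\leq c\|V\|$ for all $y\in X$. Hence $\sum_j|V_j(y)|^2\leq c$, and $\sum\lambda_j\leq cN$. The expectation of $e^{Q/2}$ is therefore
$$\prod_j(1-\lambda_j/2)^{-1}\leq e^{\sum\lambda_j}\leq e^{cN}.$$
If all the $a_i$ are of type 1, the mean value inequality gives $Q(V)\geq c^{-1}M^2N$. By Markov's inequality, this has probability at most $e^{(c-M^2/2c)N}$. We fix $M$ so that this is at most $(p')^N$.

\medskip
\noindent
{\it Type 2.} Let $\Sigma$ be the unit sphere of $\C^n$. Choose a $\delta$-dense subset of $\B_1\times\Sigma$ with at most $c\delta^{-(4n-1)}$ points. Suppose that $a_i$ is of type 2 and put $v:=v_{a_i}$. By (G1) and the Cauchy estimates, there is a point $(x,\xi)$ of this subset such that
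$$|J_xv|\leq c(M),\qquad|v(x)|\leq c(M)\delta,\qquad|Dv(x)\xi|\leq c(M)\delta.$$
The last two inequalities bound $2n$ independent complex linear coordinates of the jet. So $J_xv$ belongs to a set, depending only on $\xi$ and the parameters, of Lebesgue measure at most $c(M)\delta^{4n}$. We apply Lemma \ref{lemma_jets} and sum over the choices of one point $(x,\xi)$ for each $i$. The probability that all the $a_i$ are of type 2 is at most $(c(M)\delta)^N$. We fix $\delta$ so that $c(M)\delta\leq p'$, and we put $\eta:=\vartheta\delta$.

\medskip
\noindent
{\it Type 3.} Identify the linear forms of norm $1$ with $\Sigma$. Choose a $\gamma$-dense subset of $\B_2\times\Sigma$ with at most $c\gamma^{-(4n-1)}$ points. Suppose that $\gamma$ is small in terms of $M$ and $\eta$, and that $a_i$ is of type 3. Then there is a point $(x,\ell)$ of this subset such that $v:=v_{a_i}$ satisfies
$$|J_xv|\leq c(M),\qquad|v(x)|\geq\eta/2,\qquad|v^k\ell(x)|\leq c(M)\gamma\quad\text{for}\quad1\leq k\leq2n.$$
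We have $v\ell(x)=\ell(v(x))$. For $k\geq2$, an induction gives
$$v^k\ell(x)=\ell\big(D^{k-1}v(x)(v(x),\ldots,v(x))\big)+F_k,$$
where $F_k$ involves only the derivatives of $v$ at $x$ of order at most $k-2$. When these are fixed, $v^k\ell(x)$ is an affine function of $D^{k-1}v(x)$ whose linear part has norm at least $c^{-1}(\eta/2)^{k-1}$. Integrate successively over the coefficients of order $2n-1,2n-2,\ldots,0$. Each step gives a factor $c(M,\eta)\gamma^2$. So $J_xv$ belongs to a set of Lebesgue measure at most $c(M,\eta)\gamma^{4n}$.

As for type 2, the probability that all the $a_i$ are of type 3 is at most $(c(M,\eta)\gamma)^N$. It remains to take $\gamma$ small enough.
\hfill$\square$

\section{Distribution of leaves for foliations of large degree}\label{section_proof}

We now prove the theorems stated in the introduction. The constants are chosen in the following order.

Fix $A\geq A_0$ with $32c_1A^{-2}\leq1/4$, and let $p=p(A)$ be given by Proposition \ref{prop_Gacs}. Let $c_5$ be a bound, independent of $d$, for the number of sets $U_a(3)$, $a\in\Nc_d$, containing a given point. Fix $\vartheta\in(0,1)$ with $4c_3c_5\vartheta^2\leq1/8$. Then fix $M,\delta,\eta,\gamma$ as in Proposition \ref{prop_bad}. Finally, put
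$$K:=\lceil2\log_2\log d\rceil.$$
Since $\log R_K=O(K\log K)$, we have
\begin{equation}\label{eq_scale}
R_K/\sqrt d=o(\rho_d)\qquad\text{as}\quad d\to\infty.
\end{equation}

By Propositions \ref{prop_Gacs} and \ref{prop_bad}, the set of bad points of $V$ is $(A,K)$-sparse with probability at least $1-c_2d^ne^{-(\log d)^2}$. For $d$ large, we can therefore choose a compact subset of $\Vc_d\setminus\{0\}$, of probability at least $1-e^{-(\log d)^2/2}$, consisting of such sections. Let $\Gc_d$ be its image in $\P(\Vc_d)$. Recall that harmonic currents depend only on $[V]$.

Here is the key estimate. It involves the chart $\zeta_x$, which is not rescaled.

\begin{proposition}\label{prop_key}
There is a constant $C_2$ such that the following holds for $d$ large. Let $T$ be a harmonic current of some $[V]\in\Gc_d$. Let $x\in X$, let $\ell$ be a linear form of norm $1$ in the coordinates $\zeta_x$, and let $Y\subset\{|\zeta_x|<r_0/2\}$ be a Borel set. Then
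$$\sigma_T(Y)\leq{1\over2}\sigma_T(Y^+)+C_2\int_{Y^+}T\wedge\langle d\ell\rangle.$$
\end{proposition}
\proof
Choose a representative $V$ whose set of bad points is $(A,K)$-sparse. By Proposition \ref{prop_sparse}, the part of $Y$ covered by bad cells has mass at most $\sigma_T(Y^+)/4$.

Let $a\in\Nc_d$ be a point which is not bad and whose cell meets $Y$. Then $U_a(3)\subset Y^+$. Consider the function $f:=\sqrt d\,\ell$ in the rescaled chart at $a$. Its differential at $0$ is a linear form $\ell_a$ of norm at least $1/2$. Its second derivatives on $\B_3$ are $O(d^{-1/2})$, because those of the changes of charts are bounded. Hence
$$\big\langle d\ell_a\big\rangle\leq2\langle df\rangle+c\,d^{-1}\beta\qquad\text{on}\quad\B_3.$$
We apply Proposition \ref{prop_cell} to $v_a$ and $\ell_a/|\ell_a|$. In this chart $\beta/2\leq\omega_d\leq2\beta$. After division by $d$, we obtain
$$\sigma_T(U_a(1))\leq\big(4c_3\vartheta^2+cC_1d^{-1}\big)\sigma_T(U_a(3))+16C_1\int_{U_a(3)}T\wedge\langle d\ell\rangle.$$
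Now sum over these points $a$. For $d$ large, the first terms contribute at most $\sigma_T(Y^+)/4$, by the choice of $\vartheta$. The result follows with $C_2:=16c_5C_1$.
\endproof

Put $\kappa:=1/(4C_2)$. In what follows, $d$ tends to infinity along a sequence and $T_d\neq0$ is a harmonic current of some $[V_d]\in\Gc_d$. We write $\sigma_d$ for its trace measure.

We will take limits of two kinds. A {\it global limit} is a limit on $X$ of the currents $T_d$, normalized to have mass $1$. For a {\it blow-up}, we are given points $y_d\in X$, radii $r_d\geq\rho_d$ tending to $0$, and numbers $m_d>0$. We write $T_d$ in the coordinates $w:=\zeta_{y_d}/r_d$, multiply it by $r_d^2/m_d$, and take a limit on $\C^n$. The metric $\omega/r_d^2$ tends to $\beta$ in these coordinates. For the dilated currents we use the normalization in which the trace measure with respect to $\omega/r_d^2$ is $\sigma_d/m_d$; that is, the factor $r_d^2$ compensates the change of metric. So the trace measure of a blow-up is the limit of $\sigma_d/m_d$.

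\begin{lemma}\label{lemma_limit}
Global limits and blow-ups are positive, $\ddc$-closed and $\kappa$-elliptic.
\end{lemma}
\proof
Only the last property needs a proof. Let $S$ be such a limit. The inequality of Proposition \ref{prop_key} is homogeneous, so it keeps its form after normalization, with $\ell$ a linear form of norm $1$ in the coordinates $\zeta_x$ or $w$. By \eqref{eq_scale}, the radius of the neighbourhood $Y^+$ tends to $0$ in these coordinates. Hence, for every relatively compact open set $Y$ in $\{|\zeta_x|<r_0/2\}$ or in $\C^n$,
$$\sigma_S(Y)\leq{1\over2}\sigma_S(\overline Y)+C_2\int_{\overline Y}S\wedge\langle d\ell\rangle.$$
Let $Y$ decrease to a compact set. We get the inequality of measures $\sigma_S\leq2C_2\,S\wedge\langle d\ell\rangle$.

Apply it to a countable dense set of forms $\ell$. It gives a lower bound, $\sigma_S$-almost everywhere, for the Hermitian matrix of the coefficients of $S$. Since $|\alpha|^2$ changes by a factor at most $2$ when we pass from $\beta$ to $\omega$, the current $S$ is $\kappa$-elliptic.
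\endproof

Let $C,q$ be the constants given by Proposition \ref{prop_elliptic} for this value of $\kappa$. To use that proposition at a prescribed point, we need a blow-up which exists and is not zero. This is the purpose of the next lemma.

\begin{lemma}\label{lemma_select}
Let $x_d\in X$ and let $r_d\geq\rho_d$ tend to $0$. After passing to a subsequence, there are points $y_d$ with $\dist(x_d,y_d)=O(r_d)$ and numbers $m_d>0$ which give a non-zero blow-up.
\end{lemma}
\proof
Choose $y_d$ at which the function
$$y\longmapsto\sigma_d(B(y,r_d))\,e^{-\dist(x_d,y)/r_d}$$
is at least half of its supremum. Put $m_d:=\sigma_d(B(y_d,r_d))>0$ and $D_d:=\dist(x_d,y_d)/r_d$. For every $y\in X$,
\begin{equation}\label{eq_select}
\sigma_d(B(y,r_d))\leq2m_d\,e^{\dist(x_d,y)/r_d-D_d}\leq2m_d\,e^{\dist(y,y_d)/r_d}.
\end{equation}
So the measures $\sigma_d/m_d$ are locally bounded in the coordinates $w$. A subsequence gives a blow-up $S$ with $\sigma_S(\overline\B_1)\geq1$.

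Suppose that $D_d\to\infty$ along a further subsequence. Fix an integer $k\geq1$. Apply the first inequality in \eqref{eq_select} to the point at distance $kr_d$ from $y_d$ on a minimizing geodesic from $y_d$ to $x_d$. In the limit, we find $w_k\in\C^n$ with
$$|w_k|=k\qquad\text{and}\qquad\sigma_S(B(w_k,1))\leq2e^{-k}.$$
On the other hand, Lemma \ref{lemma_limit} and Proposition \ref{prop_elliptic} give
$$\sigma_S(B(w_k,1))\geq C^{-1}(k+1)^{-2nq}\sigma_S(\B_{k+1})\geq C^{-1}(k+1)^{-2nq}.$$
For $k$ large, this is a contradiction. So $D_d$ is bounded.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_main}.}
Assertion (2) follows from Lemma \ref{lemma_limit} and Proposition \ref{prop_elliptic}. We prove (1) with the constants $2C$ and $q$.

Assume that it fails for some $\epsilon>0$ and infinitely many $d$. We have currents $T_d$, balls $B^d:=B(x_d,r_d)$ and non-empty sets $Z_d$ such that
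$$E_d:=\{\dist(\cdot,Z_d)<\epsilon r_d\}\subset B^d,$$
and either $\sigma_d(B^d)=0$ or the claimed inequalities fail for $E_d$ and $B^d$. We can assume that $r_d$ converges. If its limit is positive, let $S$ be a global limit. Otherwise, let $S$ be the blow-up given by Lemma \ref{lemma_select}; the sets $B^d$ then stay bounded in the coordinates $w$. In both cases, $S$ is non-zero and satisfies Proposition \ref{prop_elliptic}.

Pass to a subsequence, and use the coordinates $w$ in the second case. The centers of $B^d$ converge, and the sets $\overline Z_d$ converge in the Hausdorff sense to a compact set $Z$. Let $B$ be the limit ball, $r>0$ its radius, and $E:=\{\dist(\cdot,Z)<\epsilon r\}$.

The indicator functions of $E_d$ converge to that of $E$, locally uniformly outside the set $\{\dist(\cdot,Z)=\epsilon r\}$. This set has volume zero. Indeed, the gradient of $\dist(\cdot,Z)$ has norm $1$ almost everywhere outside $Z$, while the gradient of a Lipschitz function vanishes almost everywhere on each level set. The same remarks apply to $B^d$ and $B$. In particular, $E\subset B$ up to a set of volume zero.

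Since $\sigma_S$ is equivalent to the volume, we have $\sigma_S(B)>0$. So $\sigma_d(B^d)>0$ for $d$ large, and
$${\sigma_d(E_d)\over\sigma_d(B^d)}\longrightarrow{\sigma_S(E)\over\sigma_S(B)}\qquad\text{and}\qquad{\vol(E_d)\over\vol(B^d)}\longrightarrow{\vol(E)\over\vol(B)}>0.$$
The limits satisfy \eqref{eq_Ainfty} with the constant $C$. Hence, for $d$ large, $E_d$ and $B^d$ satisfy it with the constant $2C$. This contradiction completes the proof.
\hfill$\square$

\medskip
\noindent
{\bf Proof of Theorem \ref{th_Pn}.}
Apply Theorem \ref{th_main} to $X=\P^n$ and $L=\mathcal O(1)$, with $d-1$ instead of $d$. Taking $r=2\,\diam X$, so that $B=X$, we get the stated inequalities after changing $C$. We remove from $\Gc_d$ the sections having a degenerate zero, which form a set of volume $0$. The remaining foliations have finitely many singularities, and their leaves are covered by the disc \cite{LinsNeto}. As recalled in the introduction, the cluster values of $\tau_r^w$ are then harmonic currents of mass $1$. So the inequalities apply to them.
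\hfill$\square$

\end{document}
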